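\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbf{E}}
\newcommand\Prob{\mathbf{P}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Hilbert cubes of powerful numbers and perfect powers]{Asymptotics for the dimension of Hilbert cubes in the powerful numbers and the perfect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest Hilbert cube with distinct generators in the powerful numbers up to $N$ has dimension $(1+o(1))\sqrt{\log N}$. This settles a problem going back to Gyarmati, S\'ark\"ozy and Stewart, for which the best upper bound was $O(\log N/\log\log N)$. We also find the asymptotic answer for cubes of perfect powers, and for both problems when generators may repeat. The upper bounds rely on Vojta's truncated height inequality, a proof of which was recently announced by OpenAI.
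\end{abstract}

\maketitle

\section{Introduction}

A set of integers defined through prime factorizations is expected to contain large additive patterns only for obvious reasons. In this paper we confirm this expectation, in asymptotically sharp form, for Hilbert cubes consisting of powerful numbers or of perfect powers.

\begin{definition}[Hilbert cubes]
Given integers $a_0\geq0$ and $a_1,\dots,a_d\geq1$, the Hilbert cube with generators $a_1,\dots,a_d$ and base point $a_0$ is
$$ H=\mathcal H(a_0;a_1,\dots,a_d):=\{a_0+\omega_1a_1+\dots+\omega_da_d\colon \omega_i\in\{0,1\}\}. $$
The number $d$ is its dimension.
\end{definition}

For a set $\mathcal A$ of positive integers, let $F(\mathcal A,N)$ be the maximal dimension of a cube $H$ with distinct generators such that $H\setminus\{0\}\subset\mathcal A\cap[1,N]$. Define $F^*(\mathcal A,N)$ in the same way, allowing repeated generators. An integer is $r$-full if it is divisible by the $r$th power of each of its prime factors. We write $\mathcal W_r$ for the set of $r$-full numbers, so that $\mathcal W_2$ is the set of powerful numbers.

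\begin{theorem}\label{thm:full}
For fixed $r\geq2$ and $N\to\infty$ we have
$$ F(\mathcal W_r,N)\sim\sqrt{\frac{2\log N}{r}},\qquad F^*(\mathcal W_r,N)\sim\frac{\log N}{r}. $$
\end{theorem}

Gyarmati, S\'ark\"ozy and Stewart~\cite{GSS} introduced this problem for $r=2$ and $a_0=0$. They constructed cubes of dimension $\gg(\log N)^{1/2}$ and proved the upper bound $O((\log N)^3(\log\log N)^{-1/2})$. Dietmann and Elsholtz~\cite{DE} obtained $O((\log N)^2)$ for general cubes. Recently Croot, Mao and Yip~\cite{CMY} and Dietmann, Elsholtz and Ruzsa~\cite{DER} showed that $F^*(\mathcal W_2,N)\ll\log N$. For distinct generators the record was $F(\mathcal W_2,N)\ll\log N/\log\log N$, also from~\cite{CMY}, which left the exponent of $\log N$ anywhere between $1/2$ and $1$.

All our upper bounds use one deep input: Vojta's height inequality with truncated counting function, for rational points over $\Q$ (Theorem~\ref{thm:vojta}). It was conjectured in~\cite{Vojta}, and we quote it as a black box from the recent preprint~\cite{OAI}. A reader who prefers not to rely on that preprint should regard the upper bounds as conditional on Theorem~\ref{thm:vojta}.

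Theorem~\ref{thm:full} also gives the constant in the corresponding problem for progressions.

\begin{corollary}\label{cor:AP}
The longest arithmetic progression of powerful numbers in $[1,N]$ has $(\frac12+o(1))\log N$ terms.
\end{corollary}

\begin{proof}
A progression with $d+1$ terms is a cube with $d$ equal generators, which gives the upper bound. The cubes that we use for the lower bound in Theorem~\ref{thm:full} are progressions.
\end{proof}

The arguments in~\cite{CMY,DER} combine results on subset sums modulo $p$ and $p^2$ with Gallagher's larger sieve~\cite{Gallagher}, which loses a factor of the size of the logarithm of the generators. Our main step removes this loss. We show that a cube violating Theorem~\ref{thm:full} becomes very small after we discard a few generators and divide by a common factor; see Proposition~\ref{prop:small}. The idea is that Vojta's inequality forces a positive proportion of $\log z$, for a typical element $z$, to come from primes that divide $z$ once and divide few other elements (Proposition~\ref{prop:sumset}). A concentration estimate shows that, unless $z$ is small, too few such primes are available. For a small cube, the sharp constant follows from addition theorems in $\F_p$; see Proposition~\ref{prop:rad}.

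Diophantine geometry has been applied to cubes before. Cilleruelo and Granville~\cite{CG} showed that the Bombieri--Lang conjecture bounds the dimension of cubes of squares by an absolute constant. No such bound holds for powerful numbers, since every finite set of positive integers has a powerful dilate.

Every such set even has a dilate in the set $\mathcal V=\{t^j\colon t\geq1,\ j\geq2\}$ of perfect powers. Our second result concerns this smaller set.

\begin{theorem}\label{thm:powers}
As $N\to\infty$ we have
$$ F(\mathcal V,N)\sim\sqrt{\frac{2\log\log N}{\log\log\log N}},\qquad F^*(\mathcal V,N)\sim\frac{\log\log N}{\log\log\log N}. $$
\end{theorem}

For $a_0=0$ and distinct generators, the bound $O((\log\log N)^2)$ is proved in~\cite{DER}, improving on~\cite{DE}. For general cubes, the $abc$ conjecture was shown in~\cite{CMY} to give $F^*(\mathcal V,N)\ll(\log\log N)^3/\log\log\log N$, and to give the correct order of magnitude for progressions. As in Corollary~\ref{cor:AP}, our formula for $F^*$ also holds for the longest progression of perfect powers. The additional ingredient in the proof is a dichotomy in the spirit of Szemer\'edi and Vu~\cite{SV}: either subset sums grow quickly, or most generators lie in a short progression.

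\subsection*{Notation}

The letter $p$ denotes a prime, $q$ denotes a prime power, and $\Lambda$ is the von Mangoldt function. We write $v_p$ for the $p$-adic valuation, $p\,\|\,z$ if $v_p(z)=1$, and $\rad(z)$ for the product of the primes dividing $z$. Constants implied by $\ll$ and $O(\cdot)$ may depend on parameters described as fixed.

We treat distinct and repeated generators together, by putting $L(d)=d(d+1)/2$ in the first setting and $L(d)=d$ in the second. It is elementary that $d$ generators have at least $L(d)+1$ subset sums, and that $\{1,\dots,L(d)+1\}$ is a cube of dimension $d$.

A \emph{face} of a cube is the cube obtained by fixing the values of some of the $\omega_i$. A \emph{block} is a subcollection of the generators, and blocks are disjoint if their index sets are. A cube $H$ is \emph{$\delta$-balanced} if $\min H\geq\delta\max H$. This property passes to faces and dilates. Note that $\gcd(H)=\gcd(a_0,a_1,\dots,a_d)$.

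\section{Preliminaries}

\subsection{Vojta's inequality}

We need the following case of~\cite[Theorem A]{OAI}; see~\cite{Vojta} for the formulation.

\begin{theorem}[Vojta's inequality]\label{thm:vojta}
Fix a smooth projective variety $\mathcal X$ over $\Q$ with canonical divisor $K_{\mathcal X}$, a simple normal crossings divisor $\Delta$, an ample divisor $A$, an integral model, and $\eps>0$. Then all $P\in\mathcal X(\Q)$ outside a proper Zariski closed subset satisfy
$$ h_{K_{\mathcal X}+\Delta}(P)\leq N^{(1)}(\Delta,P)+\eps h_A(P)+O(1). $$
Here the $h$'s are logarithmic Weil heights, and $N^{(1)}(\Delta,P)$ is the sum of $\log p$ over the primes modulo which $P$ lies on $\Delta$.
\end{theorem}

We apply this to hyperplanes that are not in general position. The use of Vojta's inequality on blow-ups to control common divisors goes back to Silverman~\cite{Silverman}.

\begin{corollary}\label{cor:forms}
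Fix $\eps>0$ and nonzero integral linear forms $\ell_1,\dots,\ell_s$ in $n\geq2$ variables, of total rank $n$. There is a nonzero homogeneous polynomial $G$, divisible by each $\ell_i$, such that every $x\in\Z^n$ with $G(x)\neq0$ satisfies
$$ \sum_q\Lambda(q)\rank\{\ell_i\colon q\mid\ell_i(x)\}\leq\log\rad\Big(\prod_i\ell_i(x)\Big)+(n+\eps)\log\max_i|\ell_i(x)|+O(1). $$
Ranks are taken over $\Q$.
\end{corollary}

\begin{proof}
Let $\Omega\subset\mathbb P^{n-1}$ be the complement of the hyperplanes $\ell_i=0$. Take a resolution $\pi\colon\mathcal X\to\mathbb P^{n-1}$ that is an isomorphism over $\Omega$, and for which $\Delta=\mathcal X\setminus\Omega$ is a simple normal crossings divisor. Let $P\in\Omega$ be represented by $x$, and put $M=\max_i|\ell_i(x)|$.

For a basis $\mathcal B=\{y_1,\dots,y_n\}$ chosen from the $\ell_i$, put $\ell_{\mathcal B}=y_1\cdots y_n$ and
$$ \sigma_{\mathcal B}=d\log(y_2/y_1)\wedge\dots\wedge d\log(y_n/y_1). $$
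The functions $y_j/y_1$ are units on $\Omega$, so $\sigma_{\mathcal B}$ is a global section of $K_{\mathcal X}+\Delta$. It has no zero on $\Omega$, and $\ell_{\mathcal B}\sigma_{\mathcal B}$ is independent of $\mathcal B$ up to a nonzero constant factor. Hence $h_{K_{\mathcal X}+\Delta}(P)+O(1)$ is at least the height of the projective point $(1/\ell_{\mathcal B}(x))_{\mathcal B}$, which is at least
$$ \sum_p\max_{\mathcal B}v_p(\ell_{\mathcal B}(x))\log p-n\log M. $$
Choosing a basis greedily in decreasing order of $v_p(\ell_i(x))$ gives
$$ \max_{\mathcal B}v_p(\ell_{\mathcal B}(x))\geq\sum_{t\geq1}\rank\{\ell_i\colon p^t\mid\ell_i(x)\}. $$

Apart from finitely many fixed primes, $P$ lies on $\Delta$ modulo $p$ only if $p$ divides some $\ell_i(x)$. Finally, $\pi^*\mathcal O(1)$ is big, so $h_A(P)\leq C\log M+O(1)$ outside a proper closed subset, for some constant $C$. Apply Theorem~\ref{thm:vojta} with $\eps/C$, and choose $G$ to vanish on the hyperplanes and on the images of the excluded subsets.
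\end{proof}

\subsection{Sumsets}

Write $jA$ for the set of sums of $j$ elements of $A$, with repetition allowed. The Cauchy--Davenport theorem states that $|A+B|\geq\min(p,|A|+|B|-1)$ for nonempty $A,B\subset\F_p$. In particular, the subset sums of any $p-1$ nonzero residues cover $\F_p$. For distinct residues we use a theorem of Balandraud~\cite{Balandraud}.

\begin{theorem}\label{thm:bal}
Let $p$ be an odd prime, and let $A\subset\F_p$ satisfy $A\cap(-A)=\emptyset$. Then $A$ has at least $\min(p,1+|A|(|A|+1)/2)$ subset sums, counting the empty sum.
\end{theorem}

The next result, due to Lev~\cite{Lev}, is needed only in Section~\ref{sec:powers}.

\begin{theorem}\label{thm:lev}
Let $A\subset\Z$ satisfy $|A|\geq3$, $\min A=0$ and $\gcd(A)=1$. For every $j\geq2$,
$$ |jA|-|(j-1)A|\geq\min\big(\max A,\ j(|A|-2)+1\big). $$
\end{theorem}

\subsection{Concentration estimates}

The following bounds come from the Fourier method of Hal\'asz~\cite{Halasz}. For a random variable $T$ we put $c(T)=\sum_x\Prob(T=x)^2$.

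\begin{proposition}\label{prop:conc}
The following hold with absolute implied constants.
\begin{enumerate}
\item[(a)] If $T_1,\dots,T_k$ are independent random variables in $\F_p$ with $c(T_i)<1/2$, then
$$ \max_x\Prob(T_1+\dots+T_k=x)\leq\frac1p+O\Big(k^{-3/2}\sum_{i}c(T_i)\Big). $$
\item[(b)] If $b_1,\dots,b_s\in\Z/q\Z$ have additive order at least $R$, and the $\omega_i$ are independent and uniform on $\{0,1\}$, then $\max_x\Prob(\sum_i\omega_ib_i=x)\leq1/R+O(s^{-1/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $T$ be one of the $T_i$, and put $c=c(T)$ and $f(\xi)=|\E e^{2\pi i\xi T/p}|^2$. By Fourier inversion and the AM--GM inequality, it suffices to show that $\sum_{\xi\neq0}f(\xi)^{k/2}\ll pc/\sqrt k$. We may assume $k\geq2$ in this bound, and (a) will only be asserted and used for $k\geq 2$.

Put $\Gamma(t)=\{\xi\colon f(\xi)\geq1-t\}$. Since $\sum_\xi f(\xi)=pc$, we have $|\Gamma(1/2)|\leq2pc<p$, and the frequencies outside $\Gamma(1/2)$ contribute at most $2^{1-k/2}pc$. If $T'$ is an independent copy of $T$, then $2(1-f(\xi))=\E|1-e^{2\pi i\xi(T-T')/p}|^2$, so $\sqrt{1-f}$ is subadditive. Thus $j\Gamma(t)\subset\Gamma(1/2)$ whenever $j^2t\leq1/2$. The Cauchy--Davenport theorem now gives $|\Gamma(t)|-1\ll pc\sqrt t$ for $0<t\leq1/2$. Therefore
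$$ \sum_{\xi\in\Gamma(1/2)\setminus\{0\}}e^{-k(1-f(\xi))/2}\ll pck\int_0^\infty\sqrt t\,e^{-kt/2}\,dt\ll\frac{pc}{\sqrt k}. $$

(b) By the same two steps, the probability is at most $\frac1{R'}\sum_{\xi\bmod R'}|\cos(\pi\xi/R')|^s$, where $R'$ is the order of one of the $b_i$. This is at most $1/R+\int_{-1/2}^{1/2}(\cos\pi t)^s\,dt$.
\end{proof}

\section{Proof of Theorem~\ref{thm:full}}

We first turn Vojta's inequality into a statement about the divisors of a random element of a sumset (Proposition~\ref{prop:sumset}). We use it to pass to a face with small elements (Proposition~\ref{prop:small}), and then count the primes that must divide the common factor of the cube (Proposition~\ref{prop:rad}).

\begin{proposition}[Divisors of sums]\label{prop:sumset}
Fix $0<\eta<1$. There is $\tau>0$ with the following property. Let $X,Y$ be independent integer-valued random variables, each taking every value with probability at most $\tau$, such that $1\leq X+Y\leq e^h$. Put $\rho_q=\Prob(q\mid X+Y)$. Then
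\begin{align}
\sum_{q\colon\rho_q>\eta}\sqrt{\rho_q}\,\Lambda(q)&\leq(1+\eta)h+O(1),\label{eq:heavy}\\
\sum_{q\text{ not prime}\colon\rho_q\leq\eta}\rho_q\Lambda(q)&\leq5\sqrt\eta\,h+O(1).\label{eq:light}
\end{align}
\end{proposition}

\begin{proof}
Let $m\geq2/\eta$ be large in terms of $\eta$, and take independent copies $X_1,\dots,X_m$ of $X$ and $Y_1,\dots,Y_m$ of $Y$. The $m^2$ sums $X_i+Y_j$ are linear forms of total rank $2m-1$ in the $2m-1$ variables $X_i+Y_1$ and $Y_j-Y_1$ ($j\geq2$). Let $w_q$ be the number of these sums divisible by $q$, and let $r_q$ be the rank of the corresponding forms. Put $r_q'=\max(r_q-1,0)$ if $q$ is prime, and $r_q'=r_q$ otherwise. Corollary~\ref{cor:forms} with $\eps=1$ gives
$$ \sum_q r_q'\Lambda(q)\leq2mh+O(1), $$
unless a fixed nonzero polynomial $G$ vanishes at $(X_1,\dots,Y_m)$. By the Schwartz--Zippel argument this has probability at most $\tau\deg G$, which is at most $m^{-2}$ for small $\tau$. The sum never exceeds $\sum_qw_q\Lambda(q)\leq m^2h$. Hence
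\begin{equation}\label{eq:mean}
\sum_q\Lambda(q)\,\E r_q'\leq(2m+1)h+O(1).
\end{equation}

View the sums divisible by $q$ as the edges of a bipartite graph, so that $r_q$ is the size of a spanning forest. Gluing the components together at single vertices gives a bipartite graph with $r_q+1$ vertices and $w_q$ edges. Thus $r_q\geq2\sqrt{w_q}-1$, which also implies $r_q\geq\sqrt{w_q}$.

Sums with different $i$ and different $j$ are independent, so $\E w_q=m^2\rho_q$ and $\E w_q^2\leq m^4\rho_q^2+2m^3\rho_q$. H\"older's inequality $(\E w_q)^3\leq(\E\sqrt{w_q})^2\,\E w_q^2$ yields
$$ \E\sqrt{w_q}\geq\frac{m\rho_q}{\sqrt{\rho_q+2/m}}. $$
If $\rho_q>\eta$, it follows for large $m$ that
$$ \E r_q'\geq2\E\sqrt{w_q}-2\geq\frac{2m+1}{1+\eta}\sqrt{\rho_q}. $$
If $\rho_q\leq\eta$ and $q$ is not prime, it follows that $\E r_q'\geq m\rho_q/\sqrt{2\eta}$. Inserting these bounds into~\eqref{eq:mean} proves both claims.
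\end{proof}

For a finite set $H$ of positive integers, let $S(H)$ be the set of primes $p$ such that $p\,\|\,z$ for some $z\in H$. Put $H_{p_0}=\{z\in H\colon p_0\nmid z\}$ and
$$ W(H)=\max_{p_0\in S(H)}\ \sum_{p\in S(H_{p_0})}\log p, $$
with $W(H)=0$ if $S(H)$ is empty. The removal of the multiples of $p_0$ matters only in Section~\ref{sec:powers}. From now on $0<\delta<1/100$ is fixed, and $d$ is sufficiently large in terms of all fixed parameters.

\begin{proposition}[Reduction to a small face]\label{prop:small}
There is an absolute constant $k$ such that the following holds for any fixed $B\geq1$. Let $H$ be a $\delta$-balanced cube of dimension $d$ with $\gcd(H)=1$, and put $h=\log\max H$. Suppose that, for some $\sqrt d\leq n\leq d^2$,
\begin{enumerate}
\item[(i)] there are $10k$ disjoint blocks, of total size at most $\delta d$, each having at least $n$ subset sums;
\item[(ii)] $W(H)\leq n(B+h)$.
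\end{enumerate}
Then $h\ll\log d$, and $H$ has a face $H'$ of dimension at least $(1-2\delta)d$ with $\max H'\leq n^{4/3}\gcd(H')$.
\end{proposition}

\begin{proof}
Let $k\geq10$ be a constant to be chosen, and put $\eta=k^{-2}$.

\emph{Step 1: a random element.} Arrange the blocks into ten groups of $k$. Let $g_0$ be the gcd of all generators, and $g_j$ the gcd of those outside the $j$th group. The integers $g_2/g_0,\dots,g_{10}/g_0$ are pairwise coprime, and they all divide any generator in the first group. Hence $g_j/g_0\leq e^{h/9}$ for some $j$, which we now fix. Let $I$ index the generators outside the $j$th group, and set
$$ Z=a_0+\sum_{i\in I}\omega_ia_i+T_1+\dots+T_k\in H. $$
Here the $\omega_i$ are uniform on $\{0,1\}$, the $T_i$ are uniform on the sets of subset sums of the $k$ blocks in that group, and all are independent.

Put $\rho_q=\Prob(q\mid Z)$. Call $q$ \emph{heavy} if $\rho_q>\eta$, and \emph{light} otherwise. Let $U$ and $V$ be the sums of $\rho_q\Lambda(q)$ over heavy and light $q$ respectively. As $H$ is balanced,
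\begin{equation}\label{eq:UV}
U+V=\E\log Z=h+O(1).
\end{equation}
Both $T_1$ and $Z-T_1$ take each value with probability at most $1/n$, so Proposition~\ref{prop:sumset} applies.

\emph{Step 2: heavy divisors.} If $q\nmid g_j$, then $q\nmid a_i$ for some $i\in I$, so $\rho_q\leq1/2$. If $\gcd(q,g_0)>1$, then $\rho_q=0$ because $\gcd(a_0,g_0)=1$. Every other $q$ divides $g_j/g_0$. By~\eqref{eq:heavy},
\begin{equation}\label{eq:U}
U\leq\frac{1+\eta}{\sqrt2}h+\frac h9+O(1)\leq\frac56h+O(1).
\end{equation}

\emph{Step 3: light divisors.} We have $\rho_p=\Prob(p\,\|\,Z)+\rho_{p^2}$, and $p^2$ is light whenever $p$ is. By~\eqref{eq:light},
$$ V\leq\sum_{p\text{ light}}\Prob(p\,\|\,Z)\log p+\frac{10h}k+O(1). $$
If the sum on the right is nonzero, choose a light prime $p_0\in S(H)$ and put $S=S(H_{p_0})$. Otherwise put $S=\emptyset$. In the first case, a prime outside $S$ can divide $Z$ exactly once only when $p_0\mid Z$. So in either case the primes outside $S$ contribute at most $\eta h$.

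Let $c_i(p)=c(T_i\bmod p)$. Every light prime satisfies
$$ \rho_p\leq\frac1p+Ck^{-3/2}\sum_{i=1}^kc_i(p) $$
with an absolute constant $C$. This follows from Proposition~\ref{prop:conc}(a) if all $c_i(p)<1/2$, and from $\rho_p\leq k^{-2}$ otherwise. Write $W=W(H)$. Two independent copies of $T_i$ are equal with probability at most $1/n$, and otherwise differ by a nonzero integer of size at most $e^h$. Hence, as in the larger sieve,
$$ \sum_{p\in S}c_i(p)\log p\leq h+\frac Wn\leq2h+B. $$
Treating the primes up to $W+2$ by Mertens' theorem and the others trivially, we also have
$$ \sum_{p\in S}\frac{\log p}p\leq\log(W+2)+O(1)\leq\log n+\frac h{60}+O(1). $$
Choose $k$ so that $10/k+k^{-2}+2Ck^{-1/2}\leq1/60$. Then $V\leq\log n+h/30+O(1)$. Together with~\eqref{eq:UV} and~\eqref{eq:U}, this gives
\begin{equation}\label{eq:hV}
h\leq\frac{15}2\log n+O(1),\qquad V\leq\frac54\log n+O(1).
\end{equation}

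\emph{Step 4: removing the heavy divisors.} Let $D$ be the least common multiple of the prime powers that divide all but at most $\sqrt d$ of the $a_i$ with $i\in I$. Then $(|I|-\sqrt d)\log D\leq|I|h$, so $\log D\leq2h$. Consequently $D$ divides all but $O(\sqrt d\log d)$ of these generators.

If $q\nmid D$, more than $\sqrt d$ of these generators have order at least $q/\gcd(q,D)$ modulo $q$. Proposition~\ref{prop:conc}(b) gives $\rho_q\leq\gcd(q,D)/q+O(d^{-1/4})$. So such a $q$ can be heavy only if $q/\gcd(q,D)\leq2/\eta$, and the sum of $\Lambda(q)$ over these $q$ is $O(1)$. Therefore
$$ \E\log\gcd(Z,D)=\sum_{q\mid D}\rho_q\Lambda(q)\geq U-O(1). $$
Choose an outcome $z$ of $Z$ with $\log\gcd(z,D)\geq U-O(1)$. Let $H'$ be the face through this outcome whose generators are the $a_i$ with $i\in I$ and $D\mid a_i$. Its dimension is at least $(1-2\delta)d$, and all its elements are congruent to $z$ modulo $D$. By~\eqref{eq:UV} and~\eqref{eq:hV},
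\[ \log\frac{\max H'}{\gcd(H')}\leq h-U+O(1)=V+O(1)\leq\frac43\log n. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:rad}
Let $H$ be a $\delta$-balanced cube of dimension $d$ consisting of powerful numbers, and let $g=\gcd(H)$. Then $\log\rad(g)\geq(1-10\delta)L(d)$.
\end{proposition}

\begin{proof}
Write $L=L(d)$, and assume as we may that $\log\rad(g)\leq L$. Every prime in $S(H/g)$ divides $g$, so $W(H/g)\leq L$. Take any $10k$ disjoint blocks of size $s=\lfloor\delta d/(10k)\rfloor$. Proposition~\ref{prop:small} applies to $H/g$ with $n=L(s)\gg L$. It gives an integer $g'\leq d^{O(1)}$ and a cube $H''\subset[1,L^{4/3}]$ of dimension at least $(1-2\delta)d$ such that $gg'H''\subset H$. Let $b_i$ denote the generators of $H''$.

Consider the primes $p\in[\delta L,(1-7\delta)L]$. A nonzero integer of size at most $2L^{4/3}$ has at most one such prime factor, counted with multiplicity. We claim that $H''$ covers $\F_p$ for all but $o(L/\log L)$ of these primes.

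In the setting of repeated generators, at most $1/\delta$ of the primes divide more than $\delta d$ of the $b_i$. For each remaining prime, at least $(1-3\delta)d\geq p$ generators are nonzero modulo $p$, and the Cauchy--Davenport theorem applies.

In the setting of distinct generators, list the at most $d^2$ nonzero integers $b_i$ and $b_i\pm b_j$ with $i<j$. At most $d/\delta$ of the primes divide more than $\delta d$ entries. For each remaining prime, delete one generator involved in each entry that it divides. This leaves a set $A\subset\F_p$ with $|A|\geq(1-3\delta)d$ and $A\cap(-A)=\emptyset$. Since $|A|^2/2\geq(1-7\delta)L\geq p$, Theorem~\ref{thm:bal} proves the claim.

If $H''$ covers $\F_p$, then some $z\in H''$ is divisible by $p$, and $p\,\|\,z$ because $z<p^2$. As $gg'z$ is powerful, $p\mid gg'$. The prime number theorem gives $\log\rad(gg')\geq(1-9\delta)L$. This suffices, since $\log g'=o(L)$.
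\end{proof}

We can now prove Theorem~\ref{thm:full}. Given any cube of large dimension $d$, set $\omega_i=1$ for its $\lceil\delta d\rceil$ largest generators. This produces a $\delta$-balanced face of some dimension $d'\geq(1-2\delta)d$, so that $L(d')\geq(1-4\delta)L(d)$. If the nonzero elements of the cube are $r$-full and at most $N$, then so is the gcd $g$ of this face. By Proposition~\ref{prop:rad},
$$ \log N\geq r\log\rad(g)\geq r(1-14\delta)L(d). $$
Letting $\delta\to0$ gives both upper bounds.

For the lower bounds we use the construction from~\cite{GSS,CMY}. With $L=L(d)$ and $Q=\prod_{p\leq L+1}p^r$, the set $\{Q,2Q,\dots,(L+1)Q\}$ is a cube of dimension $d$ in $\mathcal W_r$. Its largest element is $\exp((r+o(1))L)$.

\section{Proof of Theorem~\ref{thm:powers}}\label{sec:powers}

For perfect powers we need Proposition~\ref{prop:small} with $n=L(d)$, and suitable blocks need not exist. We first describe the cubes for which they do not. The greedy argument goes back to Erd\H os and Heilbronn~\cite{EH}; see~\cite{CFP} for its combination with growth estimates for iterated sumsets.

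\begin{proposition}[Many subset sums or a short progression]\label{prop:dichotomy}
Let $H$ be a cube of dimension $d$, and put $L=L(d)$. Either condition \textup{(i)} of Proposition~\ref{prop:small} holds with $n=L$, or some face of dimension at least $(1-\delta)d$ lies in an arithmetic progression of length $O(L)$.
\end{proposition}

\begin{proof}
Put $s=\lfloor\delta d/(20k)\rfloor$ and build the blocks one at a time. Start a block with any $s$ unused generators. Its set $\Sigma$ of subset sums then has size at least $cL$, for a constant $c>0$. While $|\Sigma|<L$, add an unused generator $a$ with $|(\Sigma+a)\setminus\Sigma|\geq L/s$. If this is always possible, each block is finished after at most $s$ additions, and (i) holds.

Otherwise we reach a set $\Sigma$ with $cL\leq|\Sigma|<L$ such that $|(\Sigma+a)\setminus\Sigma|<L/s$ for all unused generators $a$. There are at least $(1-\delta)d$ of these. Let $A$ consist of their values and $0$, and put $j=\lfloor cs/2\rfloor\gg d$. The function $x\mapsto|(\Sigma+x)\setminus\Sigma|$ is subadditive, so each $x\in jA$ is a difference of two elements of $\Sigma$ in at least $|\Sigma|/2$ ways. Hence $|jA|\leq2|\Sigma|<2L$.

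Let $M=\max A/\gcd(A)$. If $|A|=2$, then $M=1$. If $|A|\geq3$, then $j(|A|-2)\gg L$ in both settings, and summing Theorem~\ref{thm:lev} over indices between $j/2$ and $j$ gives $d\min(M,L)\ll L$. Thus $M\ll L/d$ in either case. A face generated by the unused generators lies in a progression with at most $dM+1\ll L$ terms.
\end{proof}

Let $K=K(N)$ be the largest number of distinct prime factors of a positive integer not exceeding $\log N/\log2$. By the prime number theorem, $K\sim\log\log N/\log\log\log N$.

\begin{proposition}\label{prop:exponents}
If $H\subset\mathcal V\cap[1,N]$ is a $\delta$-balanced cube of dimension $d$, then $K>(1-10\delta)L(d)$.
\end{proposition}

\begin{proof}
Write $L=L(d)$ and suppose that $K\leq(1-10\delta)L$. Consider any face of $H$, and write it as $gH'$ with $\gcd(H')=1$. For each $z\in H'$, choose a prime $\kappa(z)$ such that $gz$ is a $\kappa(z)$th power. We use two observations.
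\begin{enumerate}
\item[(1)] If $p\mid g$ and $p\nmid z$, then $\kappa(z)\mid v_p(g)$. So for any $p\mid g$, the elements of $H'$ not divisible by $p$ have at most $K$ different exponents.
\item[(2)] If $\kappa(z)=\kappa(z')=\kappa$, then $z/z'$ is the $\kappa$th power of a rational number. In particular, $p\,\|\,z$ implies $p\mid z'$.
\end{enumerate}
All primes in $S(H')$ divide $g$. Hence (1) and (2) give $W(H')\leq K\log\max H'$.

Apply Proposition~\ref{prop:dichotomy} to $H$. In its first case, the bound just proved lets us apply Proposition~\ref{prop:small} to $H/\gcd(H)$ with $n=L$. In both cases we obtain a face $gH'$ of dimension at least $(1-2\delta)d$ such that
$$ H'\subset\{u+jw\colon0\leq j\leq J\},\qquad\gcd(u,w)=1,\qquad J\leq L^{4/3}, $$
where $u=\min H'$ and $w$ is the gcd of the generators of $H'$. Moreover, $\max H'\leq L^{4/3}$ in the first case, and $J\ll L$ in the second.

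By Proposition~\ref{prop:rad} we have $\log\rad(g)\geq(1-14\delta)L$, so $g$ has a prime factor $p\geq L/2$. This prime divides only $O(L^{1/3})$ elements of $H'$. Let $E$ be the set of elements of $H'$ that share their exponent with another element. By (1),
\begin{equation}\label{eq:E}
|E|\geq(1-4\delta)L-K-O(L^{1/3})\geq\delta L.
\end{equation}

We claim that $\max H'\leq L^{O(1)}$. Only the case $J\ll L$ needs proof. There, distinct $z,z'\in H'$ satisfy $\gcd(z,z')\leq J$. If they have the same exponent, then $z/\gcd(z,z')$ is a perfect power by (2). Thus $\rad(z)\ll L\sqrt z$ for every $z\in E$.

By~\eqref{eq:E} and Szemer\'edi's theorem~\cite{Szemeredi}, $E$ contains a five-term progression. Write its terms as $b(x+iy)$ for $0\leq i\leq4$, with $x,y$ coprime and positive and $b\leq J$. Put $M=x+4y$. The five numbers $x+iy$ lie in $[\delta M,M]$ and have pairwise gcds at most $4$, so their least common multiple is $\gg M^5$. Apart from finitely many coprime pairs $(x,y)$, Corollary~\ref{cor:forms} with $\eps=1/4$ gives
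$$ 5\log M\leq\frac52\log M+\frac94\log M+O(\log L). $$
Hence $M\leq L^{O(1)}$, and the claim follows because $H'$ is balanced.

By the claim and (2), every exponent occurring in $E$ is $O(\log L)$. The elements with a given exponent $\kappa$ have the form $bt^\kappa$ for a single integer $b$. The difference of two of them is one of $O(L^{4/3})$ nonzero integers $jw$, of size $L^{O(1)}$. In the equation $b(t^\kappa-t'^\kappa)=jw$, the number $t-t'$ divides $jw$ and determines the pair of positive integers $(t,t')$. By the divisor bound there are $L^{o(1)}$ solutions for each $j$. So at most $L^{2/3+o(1)}$ elements have exponent $\kappa$. Summing over $\kappa$ gives $|E|\leq L^{2/3+o(1)}$, contrary to~\eqref{eq:E}.
\end{proof}

To finish the proof of Theorem~\ref{thm:powers}, take a cube of large dimension $d$ whose nonzero elements lie in $\mathcal V\cap[1,N]$, and pass to a $\delta$-balanced face as before. Proposition~\ref{prop:exponents} gives $(1-14\delta)L(d)\leq K$, and both upper bounds follow on letting $\delta\to0$.

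The lower bounds come from a standard construction; compare~\cite[Lemma 4.8]{DE}. Put $L=L(d)$, let $p_j$ be the $j$th prime, and let $P=p_1\cdots p_{L+1}$. For each prime $p\leq L+1$, choose $0\leq e_p<P$ with $e_p\equiv-v_p(j)\pmod{p_j}$ for all $j\leq L+1$, and set $Q=\prod_{p\leq L+1}p^{e_p}$. Then $jQ$ is a $p_j$th power, so $\{Q,2Q,\dots,(L+1)Q\}$ is a cube of dimension $d$ in $\mathcal V$. Since $\log\log((L+1)Q)\leq(1+o(1))L\log L$, it lies in $[1,N]$ for some $d$ with $L(d)\sim\log\log N/\log\log\log N$.

\end{document}
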